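\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fx}{\mathfrak x}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tN}{\widetilde N}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
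\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[The first Kac--Weisfeiler conjecture for NIS-algebras]{The first Kac--Weisfeiler conjecture for Lie algebras with an invariant form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1971, Kac and Weisfeiler conjectured that the largest dimension of a simple module over a restricted Lie algebra $\fg$ is $p^{(\dim\fg-\ind\fg)/2}$.

We prove this for $p>5$ and every restricted \textit{NIS-algebra}, i.e., every restricted Lie algebra with a non-degenerate invariant symmetric bilinear form. More generally, it suffices to have such a form on an ideal with solvable quotient. There is no condition on the dimension, the composition factors or the generic stabilizer.

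As a consequence, we find the largest dimension of a simple module over any finite-dimensional NIS-algebra, restricted or not, and in particular over any double extension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{NIS-algebras}
A \textit{NIS} on a Lie algebra is a non-degenerate invariant symmetric bilinear form, and a \textit{NIS-algebra} is a finite-dimensional Lie algebra which has one, see \cite{BKLS}. In characteristic $0$, Medina and Revoy \cite{MR} built all NIS-algebras from the simple and the one-dimensional ones by orthogonal sums and double extensions.

In characteristic $p$, the class is much wider. It contains Hamiltonian algebras, some special and contact algebras, current algebras over them, and the double extensions of all these. Benayadi, Bouarroudj and Hajli \cite{BBH} found when a double extension of a restricted NIS-algebra is restricted. They named the failure of Lie's theorem and of the Levi decomposition as the main obstacle to an inductive theory.

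One of the main uses of a $p$-structure is to control representations. Here we develop an induction which needs neither of those two theorems, and use it to find the size of the generic simple modules over an arbitrary NIS-algebra.

\subsection{The conjecture in general}
Let $\fg$ be a Lie algebra over an algebraically closed field of characteristic $p$. The dimensions of its simple modules have a maximum $M(\fg)$, see \cite{Z}. Let $\ind\fg$ be the least dimension of a coadjoint stabilizer, and set $\rk\fg:=\dim\fg-\ind\fg$. The first Kac--Weisfeiler conjecture \cite{WK} says that, for $\fg$ restricted,
\begin{equation}\tag{KW}\label{KW}
M(\fg)=p^{\rk\fg/2}.
\end{equation}

The inequality $\geq$ always holds, see \cite{PS}. Equality is known for completely solvable algebras \cite{WK}, for solvable ones if $p>2$ \cite{S1}, and when some coadjoint stabilizer is a torus \cite{PS}. It is known for $\fg\subset\mathfrak{gl}(n)$ if $p$ is large compared with $n$ \cite{MST}, and for $p>\dim\fg$ \cite{Sh}. For individual algebras of non-classical type, see \cite{PS, Sk, Ma}. For the present state of the problem, see \cite{MP}.

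The hypotheses of \cite{MST, Sh} exclude every algebra of Cartan type, and the generic stabilizer of a NIS-algebra need not be a torus.

\subsection{The conjecture for NIS-algebras}
We prove \eqref{KW} for all restricted NIS-algebras if $p>5$, see Theorem \ref{Main}. The proof has three parts.

\underline{(a) Reduction}. The usual induction passes to the stabilizer of a linear form on an abelian or Heisenberg ideal, see \cite{WK, S1, Sh}. It stops at minimal ideals $S\otimes\cO$, where $S$ is simple and $\cO$ is a truncated polynomial ring. Theorem \ref{Red} extends the induction to ideals of this kind. We use a filtration of Kazhdan type, as in the theory of finite $W$-algebras \cite{Pr}, whose weights leave no room for quantum corrections.

\underline{(b) Generic stabilizers}. When no further reduction is possible, we describe the nilpotent elements of the generic stabilizer. On each minimal ideal modulo the center, such an element acts as a $p$-polynomial in one distinguished derivation, plus a derivation whose $p$-th power is zero, see Proposition \ref{Stab}. Here we use the classification of simple Lie algebras.

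\underline{(c) Lifting of invariants}. Following \cite{PS}, we regard $U(\fg)$ as a deformation of $S(\fg)$. The obstruction to \eqref{KW} is then a linear form on the generic stabilizer, see Proposition \ref{Crit}. It vanishes on the first summand in (b) by a Sugawara construction. It vanishes on the second because such a derivation splits the PBW filtration, see Appendix.

\subsection{Examples, see \S\ref{Exa}, summary}
We obtain a formula for $M(\fg)$ for every restricted double extension of \cite{BBH} with $p>5$. We also cover Poisson algebras with arbitrary shearing vector, current algebras over NIS-algebras, and the Manin triples $\fh\ltimes\fh^*$.

We do not prove \eqref{KW} for arbitrary restricted Lie algebras, and we do not treat $p\leq5$ or superalgebras.

\section{Main definitions}
Hereafter, $\K$ is an algebraically closed field of characteristic $p>5$, and Lie algebras are finite-dimensional. A subscript such as $V_F$ denotes extension of scalars. For an operator $w$, we write $V^w$ for its kernel on $V$, and $\langle w\rangle$ for the span of $w,w^p,w^{p^2},\dots$. The elements of $\langle w\rangle$ are the \textit{$p$-polynomials} in $w$.

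\subsection{The generic linear form}
For a Lie algebra $\fh$ over any field of characteristic $p$, let $M(\fh)$ be the degree of the division algebra $\Frac U(\fh)$. Over $\K$, this is the number defined above \cite{Z}. Neither $M(\fh)$ nor $\rk\fh$ changes under field extension.

We call $\fh$ \textit{restrictable} if all $(\ad\xi)^p$ are inner. Then $\fh$ has a $p$-structure, and all its quotients are restrictable.

Set $F:=\Frac S(\fh)$, and let $\chi\in\fh^*\otimes F$ be the tautological, or \textit{generic}, linear form. Set
\[
\omega(\xi,\eta):=\chi([\xi,\eta])\quad\text{for any }\xi,\eta\in\fh_F.
\]
The rank of $\omega$ is $\rk\fh$. Any $f\in F$ has a differential $df\in\fh_F$, and the Poisson bracket is $\{f,g\}=\omega(df,dg)$.

The radical $\fh_\chi$ of $\omega$ is abelian \cite{DV}. Indeed, if $\chi'([\fh_\chi,\fh_\chi])\neq0$, then $\chi+t\chi'$ has a larger rank for generic $t$.

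The algebra $\fh$ acts on $F$, hence \textit{diagonally} on $V_F$ for any $\fh$-module $V$. The form $\chi$ is invariant under this action.

\subsection{Truncated polynomial rings}
These are the rings $\cO=F[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, where $F$ is a field and $m\geq0$. Let $\fm$ be the maximal ideal. For an element $v$ of an $\cO$-module $V$, let $v(0)$ be its class in $V/\fm V$. Actions on $\cO$ and on $V$ are \textit{compatible} if they satisfy the Leibniz rule. All $\cO$-modules are finitely generated.

\begin{Lemma}\label{Flat}
Let a Lie algebra act by derivations on a truncated polynomial ring $\cO$ over $\K$, with no stable ideals except $0$ and $\cO$. Let it also act by derivations on a field $F\supset\K$. Then $\cO_F$ has no ideals stable under the diagonal action, except $0$ and $\cO_F$.

Over a local ring with no non-trivial stable ideals, any module with a compatible action is free, and its stable submodules are direct summands.
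\end{Lemma}

\begin{proof}
Let $I\subset\fm_F$ be a stable ideal. The action on the factor $F$ commutes with the action on the factor $\cO$ and with evaluation at $0$. By induction on $n$, we get $(\xi_1\cdots\xi_nf)(0)=0$ for all $f\in I$, where the $\xi_i$ act on the factor $\cO$ only. Hence $I=0$.

The second statement holds because the Fitting ideals of a module with a compatible action are stable.
\end{proof}

We call $w\in\Der\cO$ \textit{regular} if $\cO\langle w\rangle$ is a direct summand of $\Der\cO$. The next lemma is a form of Jacobson--Cartier descent.

\begin{Lemma}\label{Desc}
Let $w$ be regular, let $\nu$ be the rank of $\cO\langle w\rangle$, and set $C:=\cO^w$ and $w_i:=w^{p^{i-1}}$.

\textup{(i)} The derivations $w_1,\dots,w_\nu$ form a basis of $\cO\langle w\rangle$. The ring $C$ is a truncated polynomial ring, and $\cO$ is free of rank $p^\nu$ over $C$.

\textup{(ii)} A derivation which kills $C$ lies in $\cO\langle w\rangle$. If it also commutes with $w$, it equals $\sum c_iw_i$ with $c_i\in C$. It is then the sum of an element of $\langle w\rangle$ and a derivation $t$ such that $t^p=0$.

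\textup{(iii)} Write $w^{p^\nu}=\sum a_iw_i$, where $a_i\in C$. Let $V$ be an $\cO$-module with a compatible operator $w$. Then $\psi:=w^{p^\nu}-\sum a_iw_i$ is $\cO$-linear on $V$, and $\Ker\psi=\cO\otimes_CV^w$. If $C=F$, then $v\mapsto v(0)$ maps $V^w$ bijectively onto $(V/\fm V)^\psi$.
\end{Lemma}

\begin{proof}
If a derivation vanishes at $0$, so does its $p$-th power. Hence $w_1(0),\dots,w_\nu(0)$ are independent, and $w_1,\dots,w_\nu$ is a basis. Choose $f_1,\dots,f_\nu\in\fm$ with $w_i(f_j)(0)=\delta_{ij}$.

Let $\alpha,\beta,\gamma$ run over $\{0,\dots,p-1\}^\nu$, and set $w^\alpha:=\prod w_i^{\alpha_i}$. The matrix $(w^\alpha f^\beta)(0)$ is triangular and invertible. Therefore an operator in the algebra $\mathcal E:=\bigoplus\cO w^\alpha$ is determined by its values on the $f^\beta$, and these values are arbitrary. Define $\rho_\gamma\in\mathcal E$ by $\rho_\gamma(f^\beta)=\delta_{\beta\gamma}$. Then
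\[
w\rho_\gamma=0,\qquad \textstyle\sum_\gamma f^\gamma\rho_\gamma=1.
\]
It follows that $\cO=\bigoplus Cf^\beta$ and $\mathcal E=\End_C\cO$. Since $f_j^p=0$, we get $C\simeq\cO/(f_1,\dots,f_\nu)$. This proves (i).

A derivation which kills $C$ is determined by its values on the $f_j$, so it equals $\sum c_iw_i$. If it commutes with $w$, then $c_i\in C$. The summands of $t:=\sum(c_i-c_i(0))w_i$ commute and have zero $p$-th powers. This proves (ii).

The space $\Ker\psi$ is an $\mathcal E$-module, so it equals $\cO\otimes_CV^w$. If $C=F$, then $\cO\langle w\rangle=\Der\cO$ by (ii). By Lemma \ref{Flat}, both $V$ and the cokernel of $\psi$ are then free, which gives the last statement.
\end{proof}

\subsection{Simple Lie algebras}\label{Simple}
We use the following known results.

\subsubsection{Minimal ideals}
By Block's theorem \cite{Bl}, a non-abelian minimal ideal of a Lie algebra $\fg$ is of the form $S\otimes\cO$. Here $S$ is simple and $\cO$ is a truncated polynomial ring with no non-trivial $\fg$-stable ideals. Moreover,
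\[
\Der(S\otimes\cO)=(\Der S\otimes\cO)\rtimes\Der\cO.
\]
For $p>5$, a simple Lie algebra $S$ is classical or of Cartan type, see \cite{PSt, S2}.

\subsubsection{Classical algebras}
If $S$ is classical, then $\Der S$ is the Lie algebra of the adjoint group. It is the sum of $S$ and a maximal torus. Hence its regular semisimple elements, whose centralizers are tori, form an open set which meets every coset of $S$.

\subsubsection{Algebras of Cartan type}
For the following facts, see \cite[Ch.~6, 7]{S2}. Let $S$ be of Cartan type, graded or not. Then $S$ is a subalgebra of $W:=W(m;\underline n)$. It acts on the divided power algebra $\cO_S:=\cO(m;\underline n)$, which is a truncated polynomial ring with no non-trivial $S$-stable ideals.

In the special and Hamiltonian cases, $S$ is defined by a closed differential form $\Omega$ with coefficients in $\cO_S\exp(g)$, for a suitable $g$. Let $\fx\subset W$ be the stabilizer of $\Omega$, and $\mathfrak{cx}$ that of the line $\K\Omega$. Write $x\Omega=\lambda(x)\Omega$ for $x\in\mathfrak{cx}$. In the other two cases, $\fx=\mathfrak{cx}$ is $W$ or the full contact algebra.

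The algebra $\Der S$ is the $p$-closure of $\mathfrak{cx}$ in $\Der\cO_S$, see \cite{Ku} and the summary in \cite{BKK}.

We attach to $S$ a free $\cO_S$-module $\cM$ with a compatible restricted action of $\Der S$, and an equivariant map $\pi\colon\cM\to\fx$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Type & $\cM$ & $\pi$\\ \hline
general & $W$ & identity\\ \hline
contact & $\fx\simeq W/(\text{contact distribution})$ & identity\\ \hline
Hamiltonian & $\cO_S\exp(g)$, where $x$ acts as $x-\lambda(x)$ & $\iota_{\pi(f)}\Omega=df$\\ \hline
special & $\Lambda^2_{\cO_S}W$ & $\iota_{\pi(\beta)}\Omega=d\iota_\beta\Omega$\\ \hline
\end{tabular}
\]
Set $S_1:=\pi(\cM)$. Then $S\subset S_1$ and $\dim S_1/S\leq1$. In the special case, $S_1=S$ and $m\geq3$. In the other cases, $\dim\Ker\pi\leq1$.

The derived algebra of $\Der S$ is that of $\mathfrak{cx}$, so it lies in $\fx$. In the special and Hamiltonian cases, Cartan's formula gives $\iota_{[x,\xi]}\Omega=d\iota_x\iota_\xi\Omega-\lambda(x)\iota_\xi\Omega$ for $x\in\mathfrak{cx}$ and $\xi\in\fx$. In the other cases, $\fx=S_1$. So every $x\in\Der S$ acts on $\fx/S_1$ as a scalar. Therefore, for suitable scalars $\alpha,\beta$,
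\begin{equation}\label{cubic}
(\ad x)(\ad x-\alpha)(\ad x-\beta)\Der S\subset S.
\end{equation}

\section{The main results}

\subsection{Statements}

\begin{Theorem}[The first Kac--Weisfeiler conjecture]\label{Main}
Let $\fg$ be a restricted Lie algebra over $\K$. Suppose $\fg$ has an ideal $\fa$ with a $\fg$-invariant NIS such that $\fg/\fa$ is solvable. Then
\[
M(\fg)=p^{(\dim\fg-\ind\fg)/2}.
\]
Moreover, every homogeneous element of $S(\fg)^\fg$, multiplied by a suitable non-zero $p$-th power, is the symbol of a central element of $U(\fg)$.
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $\fa$ be any NIS-algebra over $\K$.

\textup{(i)} If $\fa$ is restricted, then $M(\fa)=p^{(\dim\fa-c)/2}$, where $c$ is the least dimension of the centralizer of an element of $\fa$.

\textup{(ii)} In general, $M(\fa)=p^{\rk\fg/2}$ for any finite-dimensional $p$-envelope $\fg$ of $\fa$.
\end{Corollary}

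\begin{proof}
For (i), take $\fg=\fa$ and identify $\fa^*$ with $\fa$.

For (ii), note that $\fa$ is an ideal of $\fg$ with abelian quotient. The NIS is $\fg$-invariant because the $p$-th power of a skew operator is skew. The algebra $U(\fg)$ is generated by $U(\fa)$ and the central elements $\xi^p-\xi^{[p]}$, so $M(\fg)=M(\fa)$.
\end{proof}

The rest of this section is the proof of Theorem \ref{Main}.

\subsection{The obstruction}
Let $U_n$ be the PBW filtration of $U(\fh)$, and $\gr_n\colon U_n\to S^n(\fh)$ the symbol map. If $u\in U(\fh)$ satisfies $[\fh,u]\subset U_n$, set
\[
\theta_u(\xi):=\gr_n[\xi,u]\quad\text{for any }\xi\in\fh.
\]
Extend $\theta_u$ to an $F$-linear form on $\fh_F$. For $\fh$ restricted, let $\cZ$ be the field of fractions of the $p$-center. Thus $\Frac U(\fh)$ has dimension $p^{\dim\fh}$ over $\cZ$.

\begin{Proposition}\label{Crit}
Let $\fh$ be a restricted Lie algebra.

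\textup{(i)} We have $M(\fh)\geq p^{\rk\fh/2}$, cf.\ \cite{PS}. If equality holds, then $\fh$ has the lifting property stated in Theorem \ref{Main}.

\textup{(ii)} Equality holds if $\theta_u(\fh_\chi)=0$ for all $n$ and $u$ as above.
\end{Proposition}

\begin{proof}
The Rees algebra $R:=\bigoplus\hbar^nU_n$ is free of rank $p^{\dim\fh}$ over the polynomial algebra generated by $\hbar$ and the elements $\hbar^p(\xi^p-\xi^{[p]})$. Localize this polynomial algebra at $(\hbar)$. We get a discrete valuation ring with residue field $F^p$, and a free module $R'$ over it with $R'/\hbar R'=F$. Consider the linear map
\[
\Phi\colon R'\to\Hom(\fh,R'),\qquad\Phi(u)(\xi):=[\xi,u].
\]
The rank of $\Ker\Phi$ is the degree over $\cZ$ of the center of $\Frac U(\fh)$, namely $p^{\dim\fh}/M(\fh)^2$.

The kernel of $\Phi\bmod\hbar$ is $F^\fh$. By Jacobson's Galois theory \cite{J}, we have $[F:F^\fh]=p^{\rk\fh}$, and $F$ and $\fh$ generate $\End_{F^\fh}F$. Hence $F^\fh$ has dimension $p^{\ind\fh}$ over $F^p$, and the inequality follows.

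If equality holds, every element of $F^\fh$ lifts to $\Ker\Phi$. Clearing denominators and taking a homogeneous component, we get the lifting property.

Suppose the inequality is strict. The Smith normal form of $\Phi$ gives $u\in R'$ and $j\geq1$ such that $\Phi(u)=\hbar^j\tilde\theta$, where $\theta:=\tilde\theta\bmod\hbar$ is not in the image of $\Phi\bmod\hbar$. Clearing denominators, we may assume that $u\in R$. Then $\theta$ is the sum of the forms attached to the homogeneous components of $u$. Under the hypothesis of (ii), it vanishes on $\fh_\chi$.

The map $\theta\colon\fh\to F$ is a restricted $1$-cocycle. So $\xi(e):=\theta(\xi)$ defines a restricted action of $\fh$ on $F\oplus Fe$, compatible with the action on $F$, and $\fh_\chi$ acts as zero. The algebra generated by $F$ and $\fh$ on this module therefore has dimension at most $p^{\rk\fh}$ over $F$. It maps onto the simple algebra $\End_{F^\fh}F$, which has this dimension, so the two are isomorphic.

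Hence the extension $F\subset F\oplus Fe$ splits. This means that $\theta(\xi)=\xi(f)$ for some $f\in F$, a contradiction.
\end{proof}

\subsection{Reduction along an ideal}
Let $J$ be an ideal of a restrictable Lie algebra $\fh$. Set $\fs:=\{\xi\in\fh_F\mid\omega(\xi,J)=0\}$, and
\[
\fh\red J:=\fs/(\fs\cap J_F)\oplus F\mathbf c,\qquad
[\bar\xi,\bar\eta]:=\overline{[\xi,\eta]}+\omega(\xi,\eta)\mathbf c,\qquad\mathbf c\text{ central}.
\]
The map $\xi\mapsto\bar\xi+\chi(\xi)\mathbf c$ is a homomorphism, so $\fh\red J$ is a quotient of $\fs\oplus F\mathbf c$. Since $\fs$ is closed under the $p$-mapping, $\fh\red J$ is restrictable. When necessary, we extend its scalars to $\bar F$.

Suppose that, for some integer $\tau\geq6$, we have an increasing filtration $(\fh_a)_{a\in\mathbb Z}$ such that
\begin{equation}\label{filt}
\fh_{-1}=0,\qquad\fh_\tau=J,\qquad\fh_{\tau+1}=\fh,\qquad[\fh_a,\fh_b]\subset\fh_{a+b-\tau}.
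\end{equation}
Set $F_0:=\Frac S(\fh_0)$. The bracket pairs $\fh_a/\fh_{a-1}$ with $\fh_{\tau-a}/\fh_{\tau-a-1}$, with values in $\fh_0\subset F_0$. These pairings define an alternating $F_0$-valued form on $\gr J$, which we call the \textit{top form}.

\begin{Theorem}[Reduction]\label{Red}
Suppose the rank of the top form is $\rk J$. If \eqref{KW} holds for $\fh\red J$, then it holds for $\fh$.
\end{Theorem}

We need a lemma. Set $\cP:=F_0\cdot S(\fh)\subset F$. Extend the filtration to $\cP$ multiplicatively, giving $F_0$ \textit{weight} $0$. The Poisson bracket lowers weights by $\tau$. The word \textit{degree} refers to the usual degree in $S(\fh)$.

\begin{Lemma}\label{Sym}
There is a linear map $\sym\colon\cP_{<2\tau}\to\Frac U(\fh)$ which extends the inclusions of $\fh$ and $F_0$ and has the following properties. If $f$ is homogeneous, then $\sym f$ has symbol $f$. If $f$ and $g$ have weights at most $a$ and $b$, where $a,b<2\tau$, then
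\begin{align}
\sym(fg)&=\tfrac12(\sym f\sym g+\sym g\sym f)&&\text{if }a+b<2\tau,\label{s1}\\
\sym\{f,g\}&=[\sym f,\sym g]&&\text{if }a+b<3\tau.\label{s2}
\end{align}
\end{Lemma}

\begin{proof}
If some elements of $\fh$ have total weight $<\tau$, they commute. For a monomial of weight $<2\tau$, set
\[
\sym(v_1\cdots v_n):=\tfrac12(v_1\cdots v_n+v_n\cdots v_1).
\]
Transposing two adjacent factors changes the right side by half the difference of a product of weight $<\tau$ and its reverse. This difference is zero, so $\sym$ is well defined.

Similarly, a sum of products of $n$ elements of $\fh$, each product of weight $<2\tau$, equals $\sym f_n+\sym f_{n-1}$. Here $f_n$ is its symbol and $f_{n-1}$ is homogeneous of degree $n-1$. The antipode of $U(\fh)$ multiplies $\sym f_j$ by $(-1)^j$. So $f_{n-1}=0$ if the antipode multiplies the sum by $(-1)^n$.

For monomials $f$ and $g$, this applies to the right side of \eqref{s1} with $n=\deg f+\deg g$. It applies to that of \eqref{s2} with $n=\deg f+\deg g-1$. This proves both formulas in $S(\fh)$.

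Finally, $(\ad v)^2=0$ for $v\in\fh_0$. So the $p$-th powers in $S(\fh_0)=U(\fh_0)$ are central in $U(\fh)$ and Poisson central in $S(\fh)$. They suffice to clear all denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Red}]
\underline{Step 1: Darboux coordinates}. Fix a basis $(\xi_j)$ of a complement to $J$. By a \textit{stage} we mean elements $n_i,e_j\in\cP$, algebraically independent over $F_0$ and homogeneous of degree $1$, with assigned weights $1\leq\wt n_i\leq\tau$ and $\wt e_j=\tau+1$. The assigned weights must bound the weights in $\cP$. We filter $\cN:=F_0[n_i]$ and $\cA:=\cN[e_j]$ by the assigned weights, and require that
\begin{gather*}
\cN\subset F_0S(J),\qquad e_j\in\xi_j+F_0S(J),\qquad\{\cA_{\leq a},\cA_{\leq b}\}\subset\cA_{\leq a+b-\tau},\\
\{\cN,\cN\}+\{e_j,\cN\}\subset\cN,\qquad\{e_i,e_j\}\in\textstyle\sum_k\K e_k+\cN.
\end{gather*}
The \textit{coordinates} of $\cN$ are the $n_i$ and a fixed basis of $\fh_0$. A basis of $\fh$ adapted to the filtration gives the first stage.

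Suppose that two coordinates $l,y$ of $\cN$ satisfy
\[
\wt l+\wt y=\tau,\qquad\wt l\leq\wt y,\qquad\{l,y\}\neq0.
\]
Then $\{l,y\}\in F_0$. The derivation $\partial:=\{l,y\}^{-1}\{l,\cdot\}$ is $F_0$-linear, and $\partial y=1$. It lowers weights by $\wt y\geq\tau/2$. Since $\tau\geq6$, we have $\partial^3=0$ on $\cA_{\leq\tau+2}$. On this space, set
\[
\Theta f:=f-y\,\partial f+\tfrac12y^2\partial^2f.
\]
The map $\Theta$ preserves the filtration, kills $y$, and projects onto $\Ker\partial$. It is multiplicative on products of total weight $\leq\tau+2$. Moreover,
\begin{equation}\label{inv}
f=\Theta f+y\,\Theta\partial f+\tfrac12y^2\Theta\partial^2f.
\end{equation}

Take $\Theta n_i$, for $n_i\neq y$, and $\Theta e_j$ as new generators, with the old weights. They define algebras $\cN'\subset\cA'$. An element of $\Ker\partial$ of weight $a\leq\tau+2$ equals its image under $\Theta$, so it lies in $\cA'_{\leq a}$. It lies in $\cN'$ if it lies in $\cN$.

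Brackets of the new generators lie in $\Ker\partial$ and have weight $\leq\tau+2$. By \eqref{inv}, we have $\cN=\cN'[y]$ and $\cA=\cA'[y]$, with the same filtrations. So we have obtained a new stage, in which the coordinate $l$ is Poisson central.

Consider three numbers: the Poisson ranks of $\cA$ and of $\cN$, and the \textit{top rank} of $\cN$. The last one is the rank of the Poisson matrix of $\gr\cN$ at the point where all $n_i$ vanish. None of the three depends on the choice of coordinates adapted to the filtration. In the coordinates given by $y$ and the new generators, the row of $l$ has one non-zero entry, in the column of $y$. Hence all three numbers drop by $2$ when we pass to the new stage.

We can continue until the top rank is $0$. By hypothesis, this takes $k=\rk J/2$ steps, and then the Poisson rank of $\cN$ is also $0$. From now on, $\cN$ and the $e_j$ refer to this last stage. The field $L:=\Frac\cN$ is Poisson commutative and has $\dim J-k$ coordinates.

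\underline{Step 2: quantization}. The space $E:=L+\sum Le_j$ is closed under the Poisson bracket. Let $\fe$ be the centralizer of $L$ in $E$. It is a Lie algebra over $L$. It has a basis $1,\varepsilon_1,\dots,\varepsilon_s$, where the $\varepsilon_i\in\sum Le_j$ are homogeneous.

Set $\rho:=\dim\fh/J-s$. This is the rank of the matrix of brackets of the $e_j$ with the coordinates of $\cN$. Hence the Poisson rank of the last $\cA$ is $2\rho$ plus the rank of the matrix $\{\varepsilon_i,\varepsilon_j\}$. The $\varepsilon_i$ are algebraically independent over $L$, so the latter rank is $\rk\fe$. Therefore
\begin{equation}\label{rank}
\rk\fh=2(k+\rho)+\rk\fe.
\end{equation}

By \eqref{s2}, the images of the coordinates of $\cN$ under $\sym$ commute. Their symbols are algebraically independent, so they define an embedding $q\colon L\to\Frac U(\fh)$. By \eqref{s1}, we have $q=\sym$ on $\cN_{\leq\tau+2}$. Set $q(\sum f_je_j):=\sum q(f_j)\sym e_j$. By \eqref{s2} and the Leibniz rule, $q$ is a homomorphism of Lie algebras on $E$.

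Let $A$ be the division algebra generated by $\cZ$ and $q(\fe)$. It is generated by its center and a quotient of $U(\fe)$, so its degree is at most $M(\fe)$.

The coordinates of $\cN$ and the $\varepsilon_i$ are $\dim\fh-k-\rho$ homogeneous functions with independent differentials. So their monomials with exponents $<p$ are independent over $F^p$. Passing to symbols, we see that $\dim_\cZ A\geq p^{\dim\fh-k-\rho}$.

A maximal subfield of $A$ thus has degree at least $p^{\dim\fh-k-\rho}/M(\fe)$ over $\cZ$. The algebra $\Frac U(\fh)$ embeds into the matrices over this subfield by its regular representation. Hence
\begin{equation}\label{bound}
M(\fh)\leq p^{k+\rho}M(\fe).
\end{equation}

\underline{Step 3: $\fe\otimes_LF\simeq\fh\red J$}. The differentials of the coordinates of $\cN$ span a maximal isotropic subspace $\Lambda$ of $J_F$.

Let $(l_i,y_i)$ be the pairs used in Step 1. Each $l_i$ commutes with the later $y_j$, but not with $y_i$. So the $dl_i$ form a basis of $\Lambda$ modulo the radical $\fs\cap J_F$.

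The $e_j$ commute with the $l_i$. Therefore a combination of the $de_j$ is orthogonal to $\Lambda$ if and only if it is orthogonal to $\fs\cap J_F$, that is, if and only if it lies in $\fs+J_F$. It then lies in $\fs+\Lambda$, since $\Lambda$ is maximal isotropic.

For $\varepsilon\in\fe$, write $d\varepsilon\in\xi+\Lambda$ with $\xi\in\fs$. For two such elements, $\{\varepsilon,\varepsilon'\}=\omega(\xi,\xi')$. Moreover, $d\{\varepsilon,\varepsilon'\}\equiv[\xi,\xi']$ modulo $J_F$. So $\varepsilon\mapsto\bar\xi+\varepsilon\,\mathbf c$, where the coefficient $\varepsilon$ is viewed in $F$, gives the required isomorphism.

The theorem now follows from \eqref{rank}, \eqref{bound} and Proposition \ref{Crit}(i).
\end{proof}

\subsection{Admissible Lie algebras}
The algebra $\fh\red J$ need not have a NIS, so we work in a larger class. We call a restrictable Lie algebra $\fh$ \textit{admissible} if it has a central element $z\neq0$ and ideals $\tN_1,\dots,\tN_r$ containing $z$, where $r\geq0$, with the following three properties. Set $\tN:=\K z+\sum\tN_i$.

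\begin{enumerate}
\item[(A1)] Each $N_i:=\tN_i/\K z$ is of the form $S_i\otimes\cO_i$, with $S_i$ simple and $\cO_i$ a truncated polynomial ring. The sum of the $N_i$ is direct, and $\fh/\tN$ is solvable.
\item[(A2)] Each $N_i$ has an $\fh$-invariant NIS $\B_i$.
\end{enumerate}
Choose splittings $\tN_i=N_i\oplus\K z$. The $z$-component of the bracket of $\eta,\eta'\in N_i$ is then $\B_i(\delta_i\eta,\eta')$ for a derivation $\delta_i$ of $N_i$.
\begin{enumerate}
\item[(A3)] The derivation of $\cO_i$ induced by $\delta_i$ is regular. If $C_i$ is its kernel, then the cokernel of $\delta_i+\ad v$ on $N_i$ is a free $C_i$-module for generic $v\in N_i$.
\end{enumerate}

Since $N_i$ is perfect, any $\xi\in\fh$ with $[\xi,\tN_i]\subset\K z$ centralizes $\tN_i$. In particular, the $\tN_i$ commute with each other. For the same reason, $\B_i(f\eta,\eta')=\B_i(\eta,f\eta')$ for all $f\in\cO_i$.

We drop the index $i$ when one ideal is considered. For $\xi\in\fh$, define $b_\xi\in N$ by the condition that the $z$-component of $[\xi,\eta]$ is $\B(b_\xi,\eta)$ for all $\eta\in N$. The Jacobi identity gives
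\begin{equation}\label{inner}
[\delta,\ad\xi]=\ad b_\xi\quad\text{on }N.
\end{equation}
Define the generic element $v\in N_F$ by $\chi|_N=\B(v,\cdot)$. Then
\begin{equation}\label{Y}
\omega(\eta,\eta')=\B(Y\eta,\eta')\ \text{ for any }\eta,\eta'\in N_F,\quad\text{where }Y:=\chi(z)\delta+\ad v.
\end{equation}

\begin{Lemma}\label{Start}
Let $\fg$ and $\fa$ be as in Theorem \ref{Main}. Let $I$ be maximal among the ideals of $\fg$ which lie in $\fa$ and are isotropic. Then Theorem \ref{Red} applies to $I$, and $\fg\red I$ is admissible.
\end{Lemma}

\begin{proof}
Let $I^\perp$ be the orthogonal complement in $\fa$. By invariance, $[I^\perp,I]=0$. So $I$ is abelian, and Theorem \ref{Red} applies with $\tau=6$ and $\fg_0=\dots=\fg_6=I$.

The $\fg$-module $I^\perp/I$ has no non-zero isotropic submodules. Hence it is an orthogonal sum of minimal ideals of $\fg/I$. Let $N_1,\dots,N_r$ be the non-abelian ones among the summands. Set $z:=\mathbf c$ and $\tN_i:=(N_i)_F\oplus F\mathbf c$.

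Let $T\in\fa_F$ be the generic element which represents $\chi|_\fa$. Then $(\fs\cap\fa_F)/I^\perp_F$ is the centralizer of the generic element of $\fa/I^\perp$. It lies in a Cartan subalgebra, so it is nilpotent. Together with Block's theorem, this proves (A1). Condition (A2) is clear, and $\delta_i=\ad T$.

The element $T$ is invariant under the diagonal action of $\fg$. By Lemma \ref{Flat}, it induces a regular derivation of $(\cO_i)_F$. The kernel $C_i$ is $\fg$-stable. It has no non-trivial stable ideals, since such an ideal would generate one in $(\cO_i)_F$. So the cokernel of $\ad T$ on $(N_i)_F$ is free over $C_i$, again by Lemma \ref{Flat}.

Adding to $T$ a lift of a generic $v\in N_i$ gives another generic element of $\fa$, which acts on $\cO_i$ in the same way. This proves (A3).
\end{proof}

We call an admissible algebra \textit{terminal} if all $C_i=\K$ and the centralizer of $\tN$ is $\K z$.

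\begin{Lemma}\label{Step}
Let $\fh$ be admissible and not terminal. Then Theorem \ref{Red} applies to an ideal $J$ such that $\fh\red J$ is admissible and $\dim\fh\red J<\dim\fh$.
\end{Lemma}

\begin{proof}
\underline{The case where some $C=C_i$ is not $\K$}. Let $C$ have $s\geq1$ generators and maximal ideal $\mathfrak n$. Set
\[
J:=\tN_i,\qquad\tau:=(p-1)s\geq6,\qquad\fh_a:=\K z+\mathfrak n^{\tau-a}N\quad\text{for }0\leq a\leq\tau.
\]
The derivation $\delta$ is $C$-linear and $\mathfrak n^{\tau+1}=0$. So the condition on brackets in \eqref{filt} holds for $a,b\leq\tau$. By \eqref{inner}, the action of $\fh$ on $\cO$ commutes with $\delta$, and hence preserves $C$. Therefore $[\fh,\fh_a]\subset\fh_{a+1}$, and \eqref{filt} holds in full.

Since $N$ is free over $C$, the orthogonal complement of $\mathfrak n^jN$ with respect to $\B$ is $\mathfrak n^{\tau+1-j}N$. So $\B$ induces a non-degenerate form on $\gr N$. By \eqref{Y}, the rank of the top form is the rank of $\gr Y$. By (A3), the $C$-linear map $Y$ has a free cokernel. Hence $\gr Y$ and $Y$ have the same rank, which is $\rk J$.

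\underline{The case where the centralizer $\mathfrak q$ of $\tN$ is not $\K z$}. We have $\mathfrak q\cap\tN=\K z$, so $\mathfrak q$ is solvable. Let $J/\K z$ be the last non-zero term of the derived series of $\mathfrak q/\K z$. Set
\[
\tau:=6,\qquad\fh_0=\fh_1=\fh_2:=\K z,\qquad\fh_3=\dots=\fh_6:=J.
\]
Then \eqref{filt} holds, and the top form is the form $\omega$ on $J$.

In both cases, $\dim J\geq2$, so $\dim\fh\red J<\dim\fh$. The ideals $\tN_j$ other than $J$ commute with $J$. The map $\xi\mapsto\bar\xi+\chi(\xi)\mathbf c$ embeds their sum with $Fz$ into $\fh\red J$ as an ideal. The quotient is a subquotient of $(\fh/\tN)_F$. So (A1)--(A3) are inherited.
\end{proof}

\subsection{Generic stabilizers of terminal algebras}

\begin{Proposition}\label{Stab}
Let $\fh$ be terminal, and let $x\in\fh_\chi\otimes_F\bar F$ be $\ad$-nilpotent. Then $x$ acts on each $N_i$ as $P_i(Y_i)+t_i$, where $P_i$ is a $p$-polynomial and $t_i^p=0$.
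\end{Proposition}

\begin{proof}
We fix $N=S\otimes\cO$ and work over $F$ or $\bar F$, omitting it from the notation.

\underline{Step 1: passage to $S$}. We apply Lemma \ref{Desc} to the action of $Y$ on $\cO$, whose kernel consists of the scalars. We have $\dim\cO=p^\nu$, and the centralizer of $Y$ in $\Der\cO$ is $\langle Y\rangle$. There is a monic $p$-polynomial $P_0$ of degree $p^\nu$, with coefficients in $\K(\chi(z))$, such that $P_0(Y)$ kills $\cO$. Set
\[
w:=P_0(Y)\in\Der S\otimes\cO,\qquad w_0:=w(0)\in\Der S.
\]
By Lemma \ref{Desc}(iii), evaluation at $0$ identifies $N^Y$ with $S^{w_0}$. It is also injective on the $Y$-invariants of $\Der S\otimes\cO$ and of $(\Der S/S)\otimes\cO$.

By \eqref{inner}, every $\xi\in\fh$ commutes with $Y$ modulo $\ad N$. So it acts on $N$ as $P(Y)+\xi'$ for a unique $p$-polynomial $P$ of degree $<p^\nu$ and a unique $\xi'\in\Der S\otimes\cO$.

An element $x\in\fh_\chi$ preserves both $\omega$ and $\B$. By \eqref{Y}, it commutes with $Y$. Hence $x'$ is $Y$-invariant, and $x_0:=x'(0)$ commutes with $w_0$. We claim that, for any $x\in\fh_\chi$ and any polynomial $Q$ with $Q(0)=0$,
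\begin{equation}\label{claim}
Q(\ad x_0)\Der S\subset S\quad\Longrightarrow\quad x_0\,Q(-x_0)\,S^{w_0}=0.
\end{equation}

Indeed, let $\xi\in\fh$. Modulo $\ad N$, the element $Q(\ad x)\xi$ acts on $N$ as $Q(\ad x')\xi'$. The class of the latter in $(\Der S/S)\otimes\cO$ is $Y$-invariant and vanishes at $0$, so it is zero. Thus $Q(\ad x)\xi$ lies in the sum of $N$ and the centralizer of $N$.

Any $\eta\in N^Y$ is $\omega$-orthogonal to this sum. Since $\omega$ is $x$-invariant, $Q(-\ad x)\eta\in\fh_\chi$. This element commutes with $x$ because $\fh_\chi$ is abelian. As $x$ and $x'$ agree on $N^Y$, evaluation at $0$ proves \eqref{claim}.

\underline{Step 2: $S$ is classical}. We show that $w_0$ is regular semisimple.

The linear forms $f\mapsto(Y^af)(0)$, where $0\leq a<p^\nu$, are independent. Choose $f\in\cO$ on which the last one equals $1$ and the others vanish. For $\sigma\in S$, replace $v$ by $v+\sigma\otimes f$. Expand the powers of $Y+f\ad\sigma$ and evaluate at $0$. By the Leibniz rule, a term containing $f$ can survive only if its leftmost $f$ is preceded by $p^\nu-1$ factors $Y$. So $w_0$ is replaced by $w_0+\ad\sigma$.

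By \S\ref{Simple}, the element $w_0$ is therefore regular semisimple for some $v$, and hence for generic $v$.

It follows that $x_0$ is semisimple. So is $x'$, since a $p$-polynomial which vanishes at $x_0$ also vanishes at $x'$. If $x=P(Y)+x'$ is nilpotent on $N$, it is the nilpotent part of $P(Y)$, and this lies in $\langle Y\rangle$.

\underline{Step 3: $S$ is of Cartan type}. The algebra $S=S\otimes1$ acts on $F$. Under the diagonal action, $w_0$ is invariant, and the $F$-space $\{x_0\mid x\in\fh_\chi\}$ is stable.

By Lemma \ref{Flat}, the derivation $w_0$ of $(\cO_S)_F$ is regular. Let $C'$ be its kernel. We will show that all $x_0$ kill $C'$.

If they do not, the elements $x_0(\varphi)$, where $x\in\fh_\chi$ and $\varphi\in C'$, generate a non-zero stable ideal. By Lemma \ref{Flat}, some $x_0(\varphi)$ is a unit. Fix these $x$ and $\varphi$. By \eqref{cubic} and \eqref{claim}, there is a monic polynomial $Q_4$ of degree $4$ such that $Q_4(x_0)S^{w_0}=0$.

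Apply Lemma \ref{Desc}(iii) to $w_0$ and $\cM$, with the notation $w_i$, $a_i$, $\psi$ of that lemma, and write $w_0^{p^\mu}=\sum a_iw_i$ on $\cO_S$. On $\cM$, the operator $\psi^p$ is the $p$-th power of $w_0^{p^\mu}-\sum a_i(0)w_i\in\Der S$. This $p$-th power is zero on $\cO_S$, hence in $\Der S$. So $\psi$ is nilpotent. Therefore
\[
\cO_S\cdot\cM^{w_0}=\Ker\psi\neq0.
\]
Note that $\cM^{w_0}$ is stable under multiplication by $\varphi$.

\textit{Suppose $S$ is not special.} Both $S_1/S$ and $\Ker\pi$ have dimension $\leq1$. So there is a monic polynomial $Q_6$ of degree $6$ such that $Q_6(x_0)$ kills $\cM^{w_0}$. The $6$-fold commutator of $Q_6(x_0)$ with multiplication by $\varphi$ also kills $\cM^{w_0}$. This commutator is multiplication by the unit $6!\,x_0(\varphi)^6$, a contradiction.

\textit{Suppose $S$ is special.} Then $Q_4(x_0)\circ\pi$ kills $\cM^{w_0}$. The commutator of $\pi$ with multiplication by $\varphi$ is the contraction $\pm\iota_{d\varphi}$. Taking the $5$-fold commutator, we see that $5!\,x_0(\varphi)^4\iota_{d\varphi}$ kills $\cM^{w_0}$. So $\iota_{d\varphi}$ kills $\Ker\psi\subset\Lambda^2W$. Here $d\varphi\neq0$, because $\varphi$ is not a constant.

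On the module of $1$-forms $\Hom_{\cO_S}(W,\cO_S)$, we have
\[
\psi(df)=\textstyle\sum w_i(f)\,da_i,\qquad\psi(da_i)=0.
\]
Hence $\psi^2=0$ on $1$-forms, and so on $W$. The image of $\psi$ in $W$ is $S$-stable, so it is a direct summand by Lemma \ref{Flat}. Thus $W$ has an $\cO_S$-basis made of pairs $e,\psi e$ and of single vectors killed by $\psi$.

Choose a basis vector $b$ with $d\varphi(b)\neq0$. If $b$ belongs to a pair $e,\psi e$, set $\beta:=e\wedge\psi e$. Otherwise, set $\beta:=b\wedge b'$, where $b'$ is another basis vector killed by $\psi$. In both cases, $\psi\beta=0$ and $\iota_{d\varphi}\beta\neq0$, a contradiction.

So all $x_0$ kill $C'$, and this remains true over $\bar F$. By Lemma \ref{Desc}(ii), we have $x_0=P_1(w_0)+t_0$ with $P_1$ a $p$-polynomial and $t_0^p=0$. Set $t:=x'-P_1(w)$. Then $t^p$ is $Y$-invariant and vanishes at $0$, so $t^p=0$. Finally, $x=P(Y)+P_1(P_0(Y))+t$.
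\end{proof}

\subsection{Vanishing of the obstruction}

\begin{Proposition}\label{Term}
Every terminal Lie algebra $\fh$ satisfies \eqref{KW}.
\end{Proposition}

\begin{proof}
We check the condition of Proposition \ref{Crit}(ii). Let $[\fh,u]\subset U_n$. Extend the scalars to $\bar F$, and regard $\chi$ as a point of $\fh^*$.

Let $\mathcal T$ be the space of derivations $t$ of $\fh$ such that $\chi\circ t=0$ and $tu\in U_n$. On $\mathcal T$, define the linear form
\[
\vartheta(t):=(\gr_ntu)(\chi).
\]
For $x\in\fh_\chi$, we have $\ad x\in\mathcal T$ and $\vartheta(\ad x)=\theta_u(x)$. Observe that every element of $tS(\fh)$ vanishes at $\chi$ if $\chi\circ t=0$. This has two consequences for $t\in\mathcal T$:
\begin{enumerate}
\item[(a)] For $j\geq1$, we have $t^{p^j}\in\mathcal T$ and $\vartheta(t^{p^j})=0$.
\item[(b)] If each $U_{j-1}$ has a $t$-stable complement in $U_j$, then $\vartheta(t)=0$. Indeed, in this case $\gr_ntu\in tS^n(\fh)$.
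\end{enumerate}
By (b), the form $\theta_u$ vanishes on the semisimple elements of $\fh_\chi$. By the Jordan decomposition, it remains to consider a nilpotent $x\in\fh_\chi$.

\underline{The Sugawara elements}. Fix $N=N_i$, and let $(e_a)$ and $(e^a)$ be its dual bases. Set
\[
\Gamma:=\tfrac12\textstyle\sum e_ae^a,\qquad\ell:=zv-\chi(z)\Gamma\in U_2.
\]
Since $\B$ is $\fh$-invariant, $[\xi,\Gamma]=zb_\xi$ for all $\xi\in\fh$. Hence $\ad\ell=z\mathbf Y$ for a derivation $\mathbf Y$ of $\fh$.

The derivation $\mathbf Y$ kills the center of $U(\fh)$, and it kills $\tN_j$ for $j\neq i$. It induces $Y$ on $N$, because $b_\eta=\delta\eta$ for $\eta\in N$.

The differential of $\Gamma$ at $\chi$ is $v$, so that of $\ell$ is $\chi(v)z$. This element is central, so $\chi\circ\mathbf Y=0$. Further, $z\,\mathbf Yu=[\ell,u]\in U_{n+1}$. The value of its symbol at $\chi$ is $\theta_u(\chi(v)z)=0$. Since $S(\fh)$ is a domain and $\chi(z)\neq0$, we get
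\[
\mathbf Y\in\mathcal T,\qquad\vartheta(\mathbf Y)=0.
\]
By (a), the same holds for every $p$-polynomial in $\mathbf Y$.

\underline{The remaining part}. With $P_i$ as in Proposition \ref{Stab}, set
\[
t:=\ad x-\textstyle\sum_iP_i(\mathbf Y_i).
\]
Then $t\in\mathcal T$ and $\vartheta(t)=\theta_u(x)$. Moreover, $t$ kills the center of $U(\fh)$.

The derivation $t^p$ acts as zero on every $N_i$. So $t^p(\fh)$ centralizes $\tN$. Since $\fh$ is terminal, $t^p(\fh)$ consists of multiples of $z$. But $\chi\circ t^p=0$ and $\chi(z)\neq0$, so $t^p=0$.

By Lemma \ref{Split} in the Appendix, statement (b) applies to $t$. Hence $\theta_u(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Every admissible Lie algebra satisfies \eqref{KW}. This follows from Proposition \ref{Term}, Lemma \ref{Step} and Theorem \ref{Red}, by induction on the dimension, carried out over all algebraically closed fields of characteristic $p$ at once.

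By Lemma \ref{Start} and Theorem \ref{Red}, the algebra $\fg$ satisfies \eqref{KW}. The lifting property is Proposition \ref{Crit}(i).
\end{proof}

\section{Examples}\label{Exa}

\subsection{Restricted double extensions}
Let $(\fa,\B)$ be a restricted NIS-algebra. Let $\D$ be a restricted derivation which preserves $\B$ and has the $p$-property of \cite{BBH}: $\D^p=\gamma\D+\ad a_0$ and $\D(a_0)=0$. By \cite{BBH}, the double extension $\fg=\K x\oplus\fa\oplus\K x^*$ is a restricted NIS-algebra.

\begin{Corollary}
We have $M(\fg)=p^{r/2}$, where $r$ is the largest rank of the operators $\D+\ad a$ on $\fa$, for $a\in\fa$.
\end{Corollary}

\begin{proof}
The generic linear form is given by a generic element $T=\lambda x^*+a+\mu x$, where $\lambda\neq0$. The element $T$ lies in the radical of $\omega$ and spans a complement to the ideal spanned by $x$ and $\fa$. On $\fa$, we have $\omega=\B((\lambda\D+\ad a)\,\cdot,\cdot)$. Hence $\rk\fg=r$, and Theorem \ref{Main} applies.
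\end{proof}

\subsection{Poisson algebras and simple algebras}
The Poisson algebra $\cO(2r;\underline n)$ has the NIS $(f,g)\mapsto\int fg$, where the integral is the coefficient of the top monomial. The representations for $\underline n=(1,\dots,1)$ were studied by Skryabin \cite{Sk}. Corollary \ref{Cor} gives the largest dimension of a simple module for every $\underline n$.

It does the same for every simple NIS-algebra, graded or not and restricted or not, and for all double extensions of these. For lists of simple NIS-algebras, see \cite{BKLS}.

\subsection{Current algebras and Manin triples}
If $\fa$ is a NIS-algebra and $A$ is a commutative Frobenius algebra, then $\fa\otimes A$ is a NIS-algebra. If $\fh$ is any restricted Lie algebra, then $\fh\ltimes\fh^*$ is a restrictable NIS-algebra. Corollary \ref{Cor} applies to both, with no bound on $\dim A$ or $\dim\fh$.

\section{Appendix: Splitting the PBW filtration}
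In characteristic $p$, there is no symmetrization map in degrees $\geq p$. For splittings of the PBW filtration under additional hypotheses on the Lie algebra, see \cite{FP}. We need a splitting for one derivation only. The freeness statement below is the analog of a theorem of Almkvist and Fossum \cite{AF} on the cyclic group of order $p$.

\begin{Lemma}\label{Split}
Let $t$ be a derivation of a restricted Lie algebra $\fh$. Suppose that $t^p=0$ and that $t$ kills the $p$-center of $U(\fh)$. Then every map $\gr_n\colon U_n\to S^n(\fh)$ has a $t$-equivariant section.
\end{Lemma}

\begin{proof}
We work with modules over the Hopf algebra $\K[t]/(t^p)$, for which free, projective and injective modules coincide. Let $V_j$ be the Jordan block of size $j$. Multiplication by the socle vector of $V_{j+1}$ gives an exact sequence
\begin{equation}\label{ses}
0\to S^{n-1}(V_{j+1})\to S^n(V_{j+1})\to S^n(V_j)\to0.
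\end{equation}
If $p\nmid n$, the multiplication $V\otimes S^{n-1}(V)\to S^n(V)$ is split by $1/n$ times the differential, for any module $V$.

We claim that $S^n(V_j)$ is free if the residue of $n$ modulo $p$ exceeds $p-j$. For $j=p$, it is a direct summand of the free module $V_p\otimes S^{n-1}(V_p)$. For smaller $j$, use \eqref{ses} and descending induction on $j$.

Now let $p\mid n$ and $n>0$. By the claim, $S^{n-1}(V_j)$ is free for all $j\geq2$. By \eqref{ses}, the kernel of $S^n(V_j)\to S^n(V_1)$ is free. If $f$ generates $V_j$, then $tf^n=0$, and so
\[
S^n(V_j)=\K f^n\oplus(\text{a free module}).
\]

Decompose $\fh$ into Jordan blocks. It suffices to lift $S^n(V)$ equivariantly to $U_n$ for each block $V$ and each $n$, since we can then multiply these lifts in a fixed order.

We use induction on $n$. If $p\nmid n$, compose the splitting $S^n(V)\to V\otimes S^{n-1}(V)$ with the lift of $S^{n-1}(V)$ and the multiplication in $U(\fh)$. If $p\mid n$, the free summand lifts because it is projective. The element $f^n$ lifts to the $t$-invariant element $(f^p-f^{[p]})^{n/p}$.
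\end{proof}

\end{document}
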